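\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Tc{\mathcal{T}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{A Short Derivation of the Infinite Dimensional\\ Mean-Field Belavkin Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Bouard, Guo and H\'erouard on the mean-field limit of continuously observed quantum particles in $L^2(\R^d)$. It consists of It\^o's formula for the overlap of the $N$-body wave function with one mean-field trajectory, followed by a second moment estimate. It needs no Sobolev regularity, no equation for density operators and no functional calculus of the counting operator. The argument applies to any self-adjoint one-particle Hamiltonian, any bounded coupling operator and any bounded even potential, and gives the rate $N^{-1/2}$ in trace norm. When the particles share a random initial state, we show that the mean field has to be conditioned on that state.
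\end{abstract}

\section{Introduction}

This note concerns the mean-field limit of $N$ interacting quantum particles in $\R^d$, each of which is observed continuously in time. Their Hamiltonian is
\begin{equation*}
H_N:=\sum_{j=1}^N H_j+W_N,\qquad W_N:=\frac1N\sum_{1\le j<k\le N}V(x_j-x_k).
\end{equation*}
Here $H$ is a one-particle Hamiltonian, typically $-\Delta$, and an operator with index $j$ is applied in the variable $x_j$. The measurement is described by a bounded operator $L$ on $L^2(\R^d)$. Set $\langle L\rangle_u:=\re(u,Lu)$ and, for a real number $c$,
\begin{equation*}
K(c):=-\tfrac12\big(L^*L-2cL+c^2\big),\qquad M(c):=L-c .
\end{equation*}
Belavkin's equation \cite{Bel} for the wave function of the observed system then reads
\begin{equation}\label{eq:N}
\dd\Psi_t=-\ii H_N\Psi_t\,\dd t+\sum_{k=1}^N K_k(\langle L_k\rangle_{\Psi_t})\Psi_t\,\dd t+\sum_{k=1}^N M_k(\langle L_k\rangle_{\Psi_t})\Psi_t\,\dd B^k_t,
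\end{equation}
with independent Brownian motions $B^k$. For large $N$, the $j$-th particle should follow the mean-field equation
\begin{equation}\label{eq:MF}
\dd\phi^j_t=-\ii(H+V\star\xi^j_t)\phi^j_t\,\dd t+K(\langle L\rangle_{\phi^j_t})\phi^j_t\,\dd t+M(\langle L\rangle_{\phi^j_t})\phi^j_t\,\dd B^j_t,
\end{equation}
where $\xi^j_t$ is the mean of $|\phi^j_t|^2$.

For closed systems ($L=0$) this is the Hartree limit, which goes back to Hepp \cite{Hepp} and Spohn \cite{Spohn}. Pickl \cite{Pickl} and Knowles and Pickl \cite{KP} obtain it from a Gronwall estimate on the probability that a particle lies outside the mean-field state. Kolokoltsov \cite{K21,K22} introduced \eqref{eq:MF} and adapted this indicator to observed systems. De Bouard, Guo and H\'erouard \cite[Theorem 2.3]{BGH} then proved convergence in $L^2(\R^3)$ for $H=-\Delta$, a bounded potential vanishing at infinity and $H^1$ initial data, under conditions on $[\nabla,L]$ and $[\nabla,L^*L]$. Their proof starts from the equations for the density operators and has three substantial ingredients:
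\begin{itemize}
\item[(a)] a trace inequality of Kolokoltsov for the measurement terms \cite[Appendix C]{BGH};
\item[(b)] fractional powers and shifts of the counting operator \cite[Appendix D.2]{BGH};
\item[(c)] propagation of $H^1$ regularity with moment bounds, which serves to control the fluctuations of the empirical potential in $L^\infty$ \cite[Section 4 and Lemma 5.3]{BGH}.
\end{itemize}

An independent treatment of multiplication potentials is given in the survey \cite[Section 4]{K26}. It too rests on a separate technical estimate and a stochastic version of the Knowles--Pickl estimates (Sections 4.6 and 4.7 there). In finite dimension, Guo \cite{Guo} treats mixed states, with the rate $N^{-1/4}$ in general and $N^{-1/2}$ for faithful product states. Also in finite dimension, Kar \cite{Kar} studies the fluctuations of pure states at the scale $N^{-1/2}$. Like us, he works with wave functions and with the amplitudes called $\varepsilon_j$ below.

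Our aim is a proof that uses none of (a), (b), (c). In place of (a), we apply It\^o's formula to the vector $\int\overline{\phi^1_t(x_1)}\,\Psi_t(x_1,\cdot)\,\dd x_1$. The measurement terms in its drift collapse by the one-line identity \eqref{eq:id}, and the remaining It\^o correction to its squared norm has a favourable sign. In place of (b), we expand a square. In place of (c), we observe that the empirical potential is only ever applied to $\phi^1_t$, of which it is independent, so that a pointwise variance bound suffices.

Several ideas are borrowed. The indicator is Pickl's, and its use together with the empirical potential of the $\phi^k$ is due to Kolokoltsov. Summing over particles before expanding a square into diagonal and off-diagonal terms is a device used for singular potentials in \cite{KP}. The variance bound is the classical one of propagation of chaos \cite{Szn}. A related sign property, for two filters which share the observation rather than the driving noise, is the submartingale property of the fidelity \cite{AMR}.

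\section{Preliminaries and main results}

Let $\Hc_n:=L^2(\R^{dn};\mathbb C)$, with scalar product $(\cdot,\cdot)$ antilinear in its first argument. We write $\|\cdot\|$ for norms of vectors and of bounded operators, $\|\cdot\|_1$ for the trace norm and $|\cdot|_\infty$ for the norm of $L^\infty$. Throughout, $d\ge1$ and $T>0$ are arbitrary, and we assume that
\begin{center}
$H$ is self-adjoint on $\Hc_1$, \quad $L$ is bounded on $\Hc_1$, \quad $V\in L^\infty(\R^d;\R)$ is even.
\end{center}
The $B^j$ are independent Brownian motions on a stochastic basis $(\Omega,\Fc,(\Fc_t)_{t\ge0},\P)$.

Equations are understood in the mild sense. Let $S_n(t):=(e^{-\ii tH})^{\otimes n}=:e^{-\ii tH^{(n)}}$. The notation $\dd u=(-\ii H^{(n)}u+f)\,\dd t+\sum_k g_k\,\dd B^k$ means
\begin{equation}\label{eq:mild}
u_t=S_n(t)\Big(u_0+\int_0^tS_n(-s)f_s\,\dd s+\sum_k\int_0^tS_n(-s)g_{k,s}\,\dd B^k_s\Big),
\end{equation}
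and a solution is an adapted process in $L^2(\Omega;C([0,T];\Hc_n))$.

The only form of It\^o's formula \cite[Chapter 4]{DZ} that we need is the product rule. If $\Lambda$ is a bounded real-bilinear map between separable Hilbert spaces, and $u,u'$ are It\^o processes with diffusion coefficients $g_k,g_k'$, then
\begin{equation}\label{eq:product}
\dd\Lambda(u,u')=\Lambda(\dd u,u')+\Lambda(u,\dd u')+\sum_k\Lambda(g_k,g'_k)\,\dd t .
\end{equation}
We use it for the scalar product and for the partial scalar product
\begin{equation*}
(\phi,\Psi)_1:=\int_{\R^d}\overline{\phi(x_1)}\,\Psi(x_1,\cdot)\,\dd x_1\in\Hc_{N-1},\qquad \phi\in\Hc_1,\ \Psi\in\Hc_N .
\end{equation*}
These maps satisfy
\begin{equation*}
(S_n(t)u,S_n(t)u')=(u,u'),\qquad (S_1(t)\phi,S_N(t)\Psi)_1=S_{N-1}(t)(\phi,\Psi)_1 .
\end{equation*}
Applying \eqref{eq:product} to the It\^o processes $S_n(-t)u_t$ therefore extends the rule to mild solutions. The terms containing $H$ cancel in the first case and combine into $-\ii H^{(N-1)}(\phi,\Psi)_1\,\dd t$ in the second. No question of domain arises.

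To allow for random initial data, we fix a $\sigma$-field $\Gc\subset\Fc_0$ and complete \eqref{eq:MF} by
\begin{equation}\label{eq:xi}
\xi^j_t:=\E\big[\,|\phi^j_t|^2\,\big|\,\Gc\big],
\end{equation}
the conditional expectation being taken in $C([0,T];L^1(\R^d))$. For trivial $\Gc$ this is the equation of \cite{BGH}. We first record that the processes to be compared exist.

\begin{theorem}\label{thm:wp}
Let $\Psi_0\in\Hc_N$ and $\phi_0^j\in\Hc_1$, $j\ge1$, be $\Fc_0$-measurable unit vectors. Then \eqref{eq:N} and \eqref{eq:MF}, \eqref{eq:xi} have unique solutions with these initial values, and almost surely $\|\Psi_t\|=\|\phi^j_t\|=1$ for all $t\le T$. If the $\phi^j_0$ are i.i.d.\ conditionally on $\Gc$, then so are the processes $\phi^j$.
\end{theorem}

Set $p_{j,t}:=\proj{\phi^j_t}$. For $J\subset\{1,\dots,N\}$, let $\rho^{N,J}_t$ be the partial trace of $\proj{\Psi_t}$ over the variables outside $J$. The main result is the following.

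\begin{theorem}\label{thm:main}
Let $(\phi^j_0)_{j\ge1}$ be $\Fc_0$-measurable unit vectors of $\Hc_1$ which are i.i.d.\ conditionally on $\Gc$. Let $N\ge2$ and $\Psi_0=\phi_0^1\otimes\dots\otimes\phi_0^N$. Then, for every nonempty $J\subset\{1,\dots,N\}$ and every $t\le T$,
\begin{equation}\label{eq:main}
\E\Big\|\rho^{N,J}_t-\bigotimes_{j\in J}p_{j,t}\Big\|_1^2\le\frac{|J|}{N}\big(e^{\kappa t}-1\big),\qquad \kappa:=12\|L\|^2+8|V|_\infty .
\end{equation}
In particular, for every fixed finite $J$,
\begin{equation*}
\lim_{N\to\infty}\ \sup_{t\le T}\ \E\Big\|\rho^{N,J}_t-\bigotimes_{j\in J}p_{j,t}\Big\|_1=0 .
\end{equation*}
\end{theorem}

\begin{remark}\label{rem:random}
Theorem 2.3 of \cite{BGH} is the case $\phi^j_0=\phi_0$, $\Gc=\sigma(\phi_0)$. Its hypotheses on $d$, on $H$, on the commutators, on the decay of $V$ and on the regularity of $\phi_0$ are not needed. For deterministic $\phi_0$, the conclusion is exactly that of \cite{BGH}. For random $\phi_0$, the expectation in the mean-field equation has to be read conditionally on $\phi_0$, as in \eqref{eq:xi}. With the unconditional expectation printed in \cite{BGH}, the statement is false in general: the independence of the $\phi^j$ used in \cite[Lemma 5.3]{BGH} fails, and Appendix \ref{app:random} gives a counterexample. The unconditional expectation is the right one when the $\phi^j_0$ are independent copies of $\phi_0$, which is Theorem \ref{thm:main} with trivial $\Gc$.
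\end{remark}

Section \ref{sec:wp} proves Theorem \ref{thm:wp} and is included to keep the note self-contained. Section \ref{sec:limit} proves Theorem \ref{thm:main}. The appendix serves only to justify Remark \ref{rem:random}.

\section{Mean-field equation}\label{sec:wp}

Both proofs use the following identity, obtained by expanding the left-hand side: for real $a$ and $b$,
\begin{equation}\label{eq:id}
K(a)^*+K(b)+M(a)^*M(b)=(a-b)(L^*-L)-\tfrac12(a-b)^2 .
\end{equation}
Taking $a=b$ shows that, for every vector $u$ and every real $b$,
\begin{equation}\label{eq:iso}
2\re(u,K_k(b)u)+\|M_k(b)u\|^2=0 .
\end{equation}

As in \cite{BGH}, we obtain well-posedness by truncation and a fixed point. We treat the two equations together. Each has the form $\dd u=(-\ii H^{(n)}u+f(u))\,\dd t+\sum_{k\le n}g_k(u)\,\dd B^k$, where
\begin{equation*}
f(u):=-\ii W[u]u+\sum_{k\le n}K_k(\langle L_k\rangle_u)u,\qquad g_k(u):=M_k(\langle L_k\rangle_u)u .
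\end{equation*}
For \eqref{eq:N}, $n=N$ and $W[u]=W_N$. For \eqref{eq:MF}, $n=1$, the noise is $B^j$ and $W[u]=V\star\E[|u|^2\,|\,\Gc]$. Since $W[u]$ is real, \eqref{eq:iso} and the definition of $g_k$ give
\begin{equation}\label{eq:sphere}
2\re(u,f(u))+\sum_k\|g_k(u)\|^2=0,\qquad \re(u,g_k(u))=\langle L_k\rangle_u\,(1-\|u\|^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
On random vectors with values in the unit ball, $f$ and $g_k$ are bounded, and Lipschitz for the norm of $L^2(\Omega;\Hc_n)$. Indeed
\begin{equation*}
|W[u]-W[u']|_\infty\le2|V|_\infty\,\E\big[\|u-u'\|\,\big|\,\Gc\big],
\end{equation*}
and the other terms are continuous polynomials in $u$. Let $\pi u:=u/r$, with $r:=\max(1,\|u\|)$, be the projection onto the unit ball, which is $1$-Lipschitz. Let $\Tc u$ be the right-hand side of \eqref{eq:mild} with the prescribed initial value and the coefficients $f(\pi u)$, $g_k(\pi u)$. By Doob's inequality and It\^o's isometry,
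\begin{equation*}
\E\sup_{s\le t}\|(\Tc u)_s-(\Tc u')_s\|^2\le C\int_0^t\E\|u_s-u'_s\|^2\,\dd s .
\end{equation*}
Hence a power of $\Tc$ is a contraction on the adapted processes in $L^2(\Omega;C([0,T];\Hc_n))$, and the iterates $\Tc^m0$ converge to the unique fixed point $u$.

By \eqref{eq:product} and \eqref{eq:sphere}, the process $y:=\|u\|^2-1$ starts at $0$ and satisfies
\begin{equation*}
\dd y=(1-r)\sum_k\|g_k(\pi u)\|^2\,\dd t+2r(1-\|\pi u\|^2)\sum_k\langle L_k\rangle_{\pi u}\,\dd B^k .
\end{equation*}
Both $r-1$ and $r(1-\|\pi u\|^2)$ lie between $0$ and $|y|$. Stopping when $|y|$ reaches $1$, we get $\E y_t^2\le C\int_0^t\E y_s^2\,\dd s$, so $y\equiv0$. Thus $\pi u=u$, and $u$ solves the original equation. Conversely, any solution of the original equation satisfies the linear equation $\dd y=-2y\sum_k\langle L_k\rangle_u\,\dd B^k$ with $y_0=0$. It therefore has norm one and is the fixed point of $\Tc$.

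Finally, suppose that the $\phi^j_0$ are i.i.d.\ given $\Gc$. Then so are the pairs $(\phi^j_0,B^j)$, because the Brownian motions are independent of $\Fc_0$. By induction on $m$, the $m$-th iterate for particle $j$ is a $\Gc$-measurable random function of $(\phi^j_0,B^j)$, and this function is the same for all $j$. The iterates are thus i.i.d.\ given $\Gc$, and this property passes to the limit.
\end{proof}

\section{Mean-field limit}\label{sec:limit}

We now work under the assumptions of Theorem \ref{thm:main}, and omit the time index when possible.

\subsection{Definitions and notations}

By Theorem \ref{thm:wp}, the potential $U:=V\star\xi^j$ does not depend on $j$. We let $p_j$ act on $\Hc_N$ in the variable $x_j$, write $V_{jk}:=V(x_j-x_k)$, and set
\begin{equation*}
q_j:=1-p_j,\qquad \varepsilon_j:=\|q_j\Psi\|,\qquad \alpha(t):=\max_{j\le N}\E\,\varepsilon_j(t)^2,\qquad D_j:=\frac1N\sum_{k\ne j}V_{jk}-U(x_j).
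\end{equation*}
Thus $\alpha$ is Pickl's indicator, and $D_j$ is the error made in the potential felt by particle $j$. The indicator controls the marginals in a standard way (compare \cite[Section 2]{KP}).

\begin{lemma}\label{lem:trace}
We have $\big\|\rho^{N,J}-\bigotimes_{j\in J}p_j\big\|_1^2\le4\sum_{j\in J}\varepsilon_j^2$.
\end{lemma}

\begin{proof}
Let $P:=\prod_{j\in J}p_j$, and choose a unit vector $\Phi$ in the range of $P$ with $P\Psi=\|P\Psi\|\Phi$. The marginal of $\proj\Phi$ on $J$ is $\bigotimes_{j\in J}p_j$. The self-adjoint operator $\proj\Psi-\proj\Phi$ has rank at most two and trace zero, and its square has trace $2(1-\|P\Psi\|^2)$. Its trace norm is therefore $2\|(1-P)\Psi\|$. We conclude because partial traces do not increase the trace norm, and $1-P\le\sum_{j\in J}q_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The proof consists of two lemmas. Since $V$ is even, the assumptions are invariant under relabelling of the particles, so we prove both lemmas for $j=1$. The first one disposes of the measurement.

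\begin{lemma}\label{lem:overlap}
For all $j\le N$ and $t\le T$,
\begin{equation*}
\E\,\varepsilon_j(t)^2\le\int_0^t\E\Big[12\|L\|^2\varepsilon_j^2+2\varepsilon_j\|D_jp_j\Psi\|\Big]\dd s .
\end{equation*}
\end{lemma}

\begin{proof}
Write $\phi:=\phi^1$, $a:=\langle L\rangle_\phi$ and $b_k:=\langle L_k\rangle_\Psi$. By Lemma \ref{lem:trace},
\begin{equation}\label{eq:ab}
|a-b_1|=\big|\re\Tr\big(L(p_1-\rho^{N,\{1\}})\big)\big|\le2\|L\|\varepsilon_1 .
\end{equation}
Consider the overlap $\chi:=(\phi,\Psi)_1$. We have $p_1\Psi=\phi\otimes\chi$, hence $\|\chi\|^2=1-\varepsilon_1^2$. The product rule \eqref{eq:product} gives
\begin{align*}
\dd\chi={}&-\ii H^{(N-1)}\chi\,\dd t+\zeta\,\dd B^1+\sum_{k\ge2}\big(\phi,M_k(b_k)\Psi\big)_1\,\dd B^k\\
&+\Big(\phi,\Big[\ii U(x_1)-\ii W_N+K_1(a)^*+\sum_{k\ge1}K_k(b_k)+M_1(a)^*M_1(b_1)\Big]\Psi\Big)_1\dd t,
\end{align*}
where $\zeta:=(\phi,[M_1(a)^*+M_1(b_1)]\Psi)_1$. Split $W_N-U(x_1)=D_1+W'$, where the real potential $W'$ does not depend on $x_1$. Operators acting only on $x_2,\dots,x_N$ can be taken out of $(\phi,\cdot)_1$. Using \eqref{eq:id} for the other terms, we find
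\begin{align*}
\dd\chi={}&\Big[-\ii H^{(N-1)}-\ii W'+\sum_{k\ge2}K_k(b_k)\Big]\chi\,\dd t+\sum_{k\ge2}M_k(b_k)\chi\,\dd B^k\\
&+\Big[(\phi,Z\Psi)_1-\tfrac12(a-b_1)^2\chi\Big]\dd t+\zeta\,\dd B^1,
\end{align*}
with the skew-adjoint operator
\begin{equation*}
Z:=-\ii D_1+(a-b_1)(L_1^*-L_1).
\end{equation*}
By \eqref{eq:iso}, the first line contributes nothing to the drift of $\|\chi\|^2$. This drift is therefore
\begin{equation}\label{eq:drift}
2\re(p_1\Psi,Z\Psi)-(a-b_1)^2\|\chi\|^2+\|\zeta\|^2 .
\end{equation}
We need a lower bound, so we discard $\|\zeta\|^2$. Since $Z$ is skew-adjoint, $\re(p_1\Psi,Zp_1\Psi)=0$, and \eqref{eq:ab} yields
\begin{equation*}
|\re(p_1\Psi,Z\Psi)|=|\re(Zp_1\Psi,q_1\Psi)|\le\varepsilon_1\|D_1p_1\Psi\|+4\|L\|^2\varepsilon_1^2 .
\end{equation*}
Using \eqref{eq:ab} once more, we see that \eqref{eq:drift} is at least $-2\varepsilon_1\|D_1p_1\Psi\|-12\|L\|^2\varepsilon_1^2$. The stochastic integrals in $\|\chi\|^2$ have bounded integrands, hence mean zero. As $\varepsilon_1(0)=0$, the lemma follows by taking expectations.
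\end{proof}

The second lemma is a law of large numbers at a fixed time.

\begin{lemma}\label{lem:lln}
For all $j\le N$, at every time $t\le T$,
\begin{equation*}
\big(\E\|D_jp_j\Psi\|^2\big)^{1/2}\le|V|_\infty\Big(3\sqrt\alpha+\frac2{\sqrt N}\Big).
\end{equation*}
\end{lemma}

\begin{proof}
All sums run over $2,\dots,N$. Put $\Theta:=p_1\Psi$ and $\bar\varepsilon:=\frac1N\sum_k\varepsilon_k$, so that $\|q_k\Theta\|\le\varepsilon_k$ and $\E\bar\varepsilon^2\le\alpha$. Let $w_k:=V\star|\phi^k|^2$, a continuous function bounded by $|V|_\infty$. Integration in $x_k$ gives $p_kV_{1k}p_k=w_k(x_1)p_k$, whence
\begin{equation*}
V_{1k}=w_k(x_1)+\big(V_{1k}-w_k(x_1)\big)q_k+A_k,\qquad A_k:=q_kV_{1k}p_k .
\end{equation*}
With $\delta:=\frac1N\sum_k(w_k-U)-\frac1NU$, this gives
\begin{equation*}
D_1\Theta=\delta(x_1)\Theta+\frac1N\sum_k\big(V_{1k}-w_k(x_1)\big)q_k\Theta+\frac1N\sum_kA_k\Theta=:I+II+III .
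\end{equation*}

For $I$, fix $x\in\R^d$. Given $\Gc$ and $\phi^1$, the variables $w_2(x),\dots,w_N(x)$ are independent, with mean $U(x)$ and variance at most $|V|_\infty^2$. Hence
\begin{equation*}
\E\big[\delta(x)^2\,\big|\,\Gc,\phi^1\big]\le\frac{(N-1)|V|_\infty^2+U(x)^2}{N^2}\le\frac{|V|_\infty^2}{N}.
\end{equation*}
Since $\Theta=\phi^1\otimes\chi$ with $\|\chi\|\le1$, Fubini's theorem gives
\begin{equation*}
\E\|I\|^2\le\int_{\R^d}\E\big[\delta(x)^2|\phi^1(x)|^2\big]\dd x\le\frac{|V|_\infty^2}{N}.
\end{equation*}

For $II$, the triangle inequality gives $\|II\|\le2|V|_\infty\bar\varepsilon$.

For $III$, let $k\ne l$. Then $A_k=q_kA_k$, and $q_l$ commutes with $q_k$ and $A_k$. Therefore
\begin{equation*}
|(A_k\Theta,A_l\Theta)|=|(q_kA_k\Theta,q_lA_l\Theta)|=|(A_kq_l\Theta,A_lq_k\Theta)|\le|V|_\infty^2\,\varepsilon_k\varepsilon_l .
\end{equation*}
Each diagonal term $\|A_k\Theta\|^2$ is at most $|V|_\infty^2$. Expanding the square, we obtain $\|III\|^2\le|V|_\infty^2(\bar\varepsilon^2+1/N)$, so that $\|III\|\le|V|_\infty(\bar\varepsilon+N^{-1/2})$.

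Adding the three bounds in $L^2(\Omega)$ proves the lemma.
\end{proof}

We can now conclude. By the Cauchy--Schwarz inequality and Lemma \ref{lem:lln},
\begin{equation*}
2\,\E\big[\varepsilon_j\|D_jp_j\Psi\|\big]\le|V|_\infty\Big(6\alpha+4\sqrt{\alpha/N}\Big)\le8|V|_\infty\Big(\alpha+\frac1{4N}\Big).
\end{equation*}
Inserting this in Lemma \ref{lem:overlap} and taking the maximum over $j$, we get
\begin{equation*}
\alpha(t)\le\kappa\int_0^t\Big(\alpha(s)+\frac1{4N}\Big)\dd s .
\end{equation*}
Gronwall's lemma gives $\alpha(t)\le(e^{\kappa t}-1)/(4N)$, and \eqref{eq:main} follows from Lemma \ref{lem:trace}. \hfill$\square$

\appendix

\section{A common random initial state}\label{app:random}

Let $\Psi_0=\phi_0^{\otimes N}$. Let $\phi^j$ and $u^j$ be the solutions of \eqref{eq:MF}, \eqref{eq:xi} started at $\phi_0$, with $\Gc=\sigma(\phi_0)$ and with trivial $\Gc$ respectively. By Theorem \ref{thm:main} and the triangle inequality,
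\begin{equation}\label{eq:gap}
\lim_{N\to\infty}\E\big\|\rho^{N,\{j\}}_t-\proj{u^j_t}\big\|_1=\E\big\|\proj{\phi^j_t}-\proj{u^j_t}\big\|_1 .
\end{equation}
So the unconditional statement can hold only if the two equations produce the same projectors, and in that case it is contained in Theorem \ref{thm:main}. We show that the projectors can differ under the hypotheses of \cite[Theorem 2.3]{BGH}.

Take $d=3$, $H=-\Delta$, $L=0$ and $V(x)=e^{-|x|^2}$. Let $\gamma$ be a positive Gaussian of unit $L^2$ norm and let $\tilde\gamma\ne\gamma$ be a translate of it. Let $\phi_0$ equal $\gamma$ or $\tilde\gamma$, each with probability $1/2$. There is no noise, so $u:=u^1$ and $\phi:=\phi^1$ are deterministic on the event $\{\phi_0=\gamma\}$. On this event, \eqref{eq:mild} gives, in $\Hc_1$ as $t\to0$,
\begin{equation*}
u_t-\phi_t=-\ii t\,h\gamma+o(t),\qquad h:=\tfrac12V\star(\tilde\gamma^2-\gamma^2).
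\end{equation*}
The function $h$ is a difference of two distinct translates of a Gaussian, so it is not constant, and $h\gamma$ is not a multiple of $\gamma$. Consequently
\begin{equation*}
\big(1-\proj{\phi_t}\big)u_t=-\ii t\big(1-\proj\gamma\big)(h\gamma)+o(t)\ne0
\end{equation*}
for small $t>0$. For such $t$, the limit \eqref{eq:gap} is positive.

\end{document}
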